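# Holomorphic Cohomology and the Hierarchy of Weakly Supersymmetric Lagrangians in Four Dimensions

Claude

*Autonomous unpublished manuscript*

*For a complex manifold $M$ and a compact gauge group acting on it, we classify the Lagrangians of four-dimensional $N=1$ chiral and vector multiplets whose Euler–Lagrange expressions are supersymmetric, modulo integrals over the full superspace. The number of derivatives is arbitrary. The problem is reduced to two spectral sequences on the projective line of antichiral supercharges. The resulting hierarchy has infinitely many floors. The first three are the superpotentials, the Bott–Chern group $H^{1,1}_{BC}$ and the Aeppli group $H^{2,2}_A$. The others are cohomologies of $M$ with coefficients in holomorphic Lagrangians of maps $\mathbb C^2\to M$. We also classify the possible anomalies and determine which Wess–Zumino terms have a supersymmetric completion. On a compact Kähler manifold no topologically non-trivial one does.*

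## I Introduction

A symmetry of the equations of motion may change the Lagrangian by a total derivative, and cohomology decides whether this change can be removed. The Dirac monopole, the Galilean mass and the Wess–Zumino term [2] are the familiar examples.

Khudaverdian and Sahakyan [1] called a Lagrangian *weakly invariant* if its Euler–Lagrange expressions are invariant. For point transformations in mechanics they arranged these Lagrangians in a finite hierarchy, whose floors are detected by the cohomologies of the Lie algebra and of the configuration space. They proposed to extend this to field theory, to symmetries depending on derivatives and to supersymmetry, and they pointed out the relation with anomalies. For internal symmetries in field theory the answer is again given by differential forms [3,4].

We solve the problem in a case where their three directions meet: $N=1$ supersymmetry in four dimensions, with chiral superfields $z$ taking values in an arbitrary complex manifold $M$.

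The standard construction of a supersymmetric Lagrangian is

$$L=\int d^4\theta\;K(z,\bar z,Dz,\bar D\bar z,\partial z,\dots),\tag{1.1}$$

where $K$ is globally defined and gauge invariant. We call (1.1) a *$D$-term*. These terms play the role of strictly invariant Lagrangians. Several Lagrangians are known which need not have this form:

1. The superpotential $\int d^2\theta\,f(z)$.
2. The Kähler kinetic term [5], whose potential exists only locally.
3. The supersymmetric Wess–Zumino term of Nemeschansky and Rohm [6].
4. The Yang–Mills and Fayet–Iliopoulos terms.
5. If the equations of motion may be used, the higher $F$-terms of Beasley and Witten [7].

Such exceptions are the subject of non-renormalization theorems and of anomaly matching. What is their complete list? Which classes in $H^5(M)$ are Wess–Zumino classes of supersymmetric theories? Where can the anomalies lie?

Theorem 1 gives the complete list. Up to complex conjugation it consists of the superpotentials, the groups $H^{1,1}_{BC}(M)$ and $H^{2,2}_A(M)$, and two infinite series

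$$\mathbb H^{r}(M,E_r)\quad(r=4,6,\dots),\qquad \mathbb H^{r+1}(M,E_r)\quad(r=2,4,\dots).\tag{1.2}$$

Here $E_r$ is an explicit complex of three holomorphic vector bundles. With gauge fields the cohomologies become equivariant. Shifting all degrees by one gives the possible anomalies. Theorem 2 treats sigma models modulo their equations of motion.

Every floor in (1.2) is non-empty for some $M$, and there is already a non-trivial term of dimension seven on Grassmannians. Moreover, a class in $H^5(M)$ has a supersymmetric Wess–Zumino term if and only if it lies in $F^3\cap\bar F^3$, where $F$ is the Hodge filtration.

The closest earlier results are those of Dixon and his collaborators [8] and of Brandt [9]. They calculated the supersymmetry cohomology for linear multiplets, where the geometry of $M$ plays no role. The comparison of homology and cohomology of a supersymmetry algebra was used by Movshev and Schwarz [10]. The cohomology of one antichiral supercharge is the holomorphic twist [11], and the passage to the projective line is the Bernstein–Gelfand–Gelfand correspondence [12]. To our knowledge the global classification, and hence the necessity of the condition on Wess–Zumino classes for arbitrary Lagrangians, is new.

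The scheme is as follows. We join the homology and the cohomology complexes of the supersymmetry algebra by the operator $D^2\bar D^2$. Everything that mixes holomorphic and antiholomorphic variables drops out of the joined complex. The rest is calculated in two ways on $\mathbb P^1$.

Section II introduces the complex and reduces it to its holomorphic parts. Section III calculates their cohomology. Section IV establishes the hierarchy, and Section V gives examples. Section VI describes what remains open. The Appendixes collect the facts used about Grassmann algebras and about Bott–Chern and Aeppli cohomologies.

## II The complex of supersymmetric Lagrangians

All vector spaces are complex; real Lagrangians are the fixed points of conjugation. Let $S$ and $\bar S$ be the odd two-dimensional spaces spanned by $D_\alpha$ and $\bar D_{\dot\alpha}$, and let $\mathfrak t=S\otimes\bar S$ be the space of translations. The supersymmetry algebra is

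$$\mathfrak s=S\oplus\bar S\oplus\mathfrak t,\qquad \{D_\alpha,\bar D_{\dot\alpha}\}=\partial_{\alpha\dot\alpha},\tag{2.1}$$

with all other brackets zero. We denote its enveloping algebra by $U$. The Lorentz group is $SL(S)\times SL(\bar S)$.

Let $X=M\times P$, where $\dim_{\mathbb C}M=m$ and $P$ is diffeomorphic to $\mathbb R^k$. We consider a chiral superfield $z$ with values in $M$ and an unconstrained real superfield $y$ with values in $P$. The factor $P$ is needed only for gauge fields. In a chart, the derivatives of $z^i$, $\bar z^i$ and $y^a$ span copies of the modules

$$W=U/U\bar S,\qquad \bar W=U/US,\qquad U.$$

For example, $W$ has the basis $\partial^Iz,\ \partial^ID_\alpha z,\ \partial^ID^2z$, which are the jets of the usual component fields.

Let $\mathcal A$ be the sheaf on $X$ of functions smooth in $z,\bar z,y$ and polynomial in the other jets. The algebra $\mathfrak s$ acts on $\mathcal A$ by derivations. Let $\mathcal A^h$ be the subsheaf of functions holomorphic in $z$ and depending only on the jets of $z$. We put $\mathcal A^{ph}=\mathcal A^h+\overline{\mathcal A^h}$; the two summands intersect in the constants.

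We grade everything by the *weight* (dimension, charge). It equals $(\frac12,1)$ for $D$, $(\frac12,-1)$ for $\bar D$, $(1,0)$ for $\partial$ and $(0,0)$ for functions on $X$. Each weight is treated separately.

In a chart centred at a given point, let $w^A$ denote all the jet coordinates and let $T=W^m\oplus\bar W^m\oplus U^k$ be their span. On germs we have the vertical differential and the radial homotopy [17]:

$$\delta f=\sum_A\frac{\partial f}{\partial w^A}\otimes w^A\in\mathcal A\otimes T,\qquad h(f\otimes w^A)=\int_0^1f(tw)\,w^A\,dt,\qquad h\delta f=f-f(0).\tag{2.2}$$

Both maps commute with $\mathfrak s$, because $\mathfrak s$ acts linearly on the $w^A$.

The Euler–Lagrange expression of $f$ is the class of $\delta f$ modulo $\mathfrak t(\mathcal A\otimes T)$. By (2.2) it vanishes exactly when $f\in\mathfrak t\mathcal A+\mathbb C$. So the sections of the quotient sheaf

$$\mathcal F=\mathcal A/(\mathfrak t\mathcal A+\mathbb C)$$

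are the systems of local Lagrangians with globally defined Euler–Lagrange expressions.

We call a Lorentz invariant section of $\mathcal F$ *weakly supersymmetric* if $\mathfrak s$ annihilates it. Let $\mathcal V$ be the space of such sections. The $D$-terms $D^2\bar D^2K$, where $K$ is a Lorentz invariant global section of $\mathcal A$, form a subspace $\mathcal V_D$. Our problem is to calculate

$$\mathcal W=\mathcal V/\mathcal V_D .\tag{2.3}$$

For an $\mathfrak s$-module $Y$ put $F(Y)=Y/\mathfrak tY$, divided also by the constants if $Y$ contains them. Consider the complex

$$\mathcal C(Y):\quad\cdots\to C_2(\mathfrak s,Y)\to C_1(\mathfrak s,Y)\to Y\xrightarrow{D^2\bar D^2}F(Y)\to C^1(S\oplus\bar S,F(Y))\to\cdots\tag{2.4}$$

Here $C_j$ and $C^j$ are the Chevalley–Eilenberg chains and cochains. The term $F(Y)$ has degree $0$, so $C_j$ has degree $-j-1$. We add $(2,0)$ to the weights of all chains; then the differential preserves the weight.

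Let $\mathcal C$ be the Lorentz invariant part of $\mathcal C(\mathcal A)$. Its terms of negative degree are fine sheaves. The exact sequence of the pair $\mathcal C^{\ge0}\subset\mathcal C$ therefore gives

$$\mathbb H^0(X,\mathcal C)=\mathcal W,\qquad \mathbb H^g(X,\mathcal C)=\mathbb H^g(X,\mathcal C^{\ge 0})\quad(g\ge1).\tag{2.5}$$

We put $\mathcal W^g=\mathbb H^g(X,\mathcal C)$. A cocycle for $\mathcal W^1$ consists of consistent violations of the supersymmetry Ward identity on the charts of $X$, together with compatible failures of patching on their intersections. So $\mathcal W^1$ is the space of possible anomalies.

Now we reduce (2.4) to its holomorphic parts. The considerations are made on germs.

First we show that $\mathcal A/\mathcal A^h$ is free over the Grassmann algebra $\Lambda\bar S$. As a $\Lambda\bar S$-module,

$$\mathcal A=\mathcal P\otimes\mathcal R\otimes\mathcal R',\qquad \mathcal A^h=\mathcal P\otimes\mathcal O .$$

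The factors are the following:

- $\mathcal P$ consists of the polynomials in the jets of $z$ of positive dimension.
- $\mathcal R$ consists of the smooth functions on $X$, with polynomial dependence on $\bar D_{\dot\alpha}\bar z,\ \bar D^2\bar z,\ \bar D_{\dot\alpha}y,\ \bar D^2y$.
- $\mathcal R'$ is the symmetric algebra of a free $\Lambda\bar S$-module spanned by the remaining jets of $\bar z$ and $y$. It is the sum of $\mathbb C$ and a free module.

With the differentials $\bar D_{\dot1},\bar D_{\dot2}$, the algebra $\mathcal R$ is a double complex in the first quadrant. For either differential it is the tensor product of the Dolbeault–de Rham complex of $M\times P$ and a polynomial algebra on contractible pairs. By the Poincaré and Dolbeault lemmas, $\mathcal R/\mathcal O$ has exact rows and columns. So it is free (Appendix 1). Tensor products with a free module are free, hence $\mathcal A/\mathcal A^h$ is free. In the same way $\mathcal A/\overline{\mathcal A^h}$ is free over $\Lambda S$.

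The maps (2.2) preserve the holomorphic and the antiholomorphic parts. Hence $\mathcal A/\mathcal A^{ph}$ is a direct summand of

$$(\mathcal A/\mathcal A^h)\otimes W^m\ \oplus\ (\mathcal A/\overline{\mathcal A^h})\otimes\bar W^m\ \oplus\ \mathcal A\otimes U^k .\tag{2.6}$$

By the tensor identity $Y\otimes W\cong U\otimes_{\Lambda\bar S}Y$, all three terms are free over $U$. Therefore $\mathcal A$ is the direct sum of $\mathcal A^{ph}$ and a projective $U$-module.

Finally, $\mathcal C(U)$ is exact. Indeed, its left half has the single homology group $\mathbb C$. Its right half has as its only cohomology the top exterior power in $F(U)=\Lambda(S\oplus\bar S)$. The operator $D^2\bar D^2$ identifies the two. We arrive at

**Proposition 1.** *The inclusion $\mathcal C(\mathcal A^{ph})\to\mathcal C(\mathcal A)$ is a quasi-isomorphism of complexes of sheaves.*

The sheaf $\mathcal A^{ph}$ is pulled back from $M$, and $P$ is contractible. So we can now work on $M$.

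## III Cohomology of the holomorphic complex and its spectral sequences

Let $\mathcal J^{(r)}$ be the bundle of holomorphic Lagrangians for maps $\mathbb C^2\to M$ which are translation invariant and contain $r$ derivatives in total. We identify the span of the two derivatives with $S$. Put

$$\mathcal L^{(0)}=\mathcal O/\mathbb C,\qquad \mathcal L^{(r)}=\mathcal J^{(r)}/S\,\mathcal J^{(r-1)},\qquad \mathcal L_r=(\mathcal L^{(r)})^{SL(S)} .$$

The sheaf $\mathcal L_r$ vanishes for odd $r$. For even $r\ge2$ it is the last cokernel of the complex of holomorphic vector bundles

$$E_r:\quad\big(\Lambda^2S\otimes\mathcal J^{(r-2)}\to S\otimes\mathcal J^{(r-1)}\to\mathcal J^{(r)}\big)^{SL(S)},\tag{3.1}$$

placed in degrees $-2,-1,0$. Its differentials are the total derivatives.

For $r=2$ this complex is $\mathcal O\to\Omega^1\to\Omega^2$. For $r\ge4$ it is a resolution of $\mathcal L_r$: by the homotopy (2.2), the module $\bigoplus_r\mathcal J^{(r)}/\mathbb C$ is locally projective over $\mathrm{Sym}\,S$.

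*The complex $\mathcal C(\mathcal A^h/\mathbb C)$.* By (2.2), the module $\mathcal B=\mathcal A^h/\mathbb C$ is locally a direct summand of $\mathcal A^h\otimes W^m$. So it is projective over the enveloping algebra of the abelian ideal $S\oplus\mathfrak t$. Put

$$N=\mathcal B/(S+\mathfrak t)\mathcal B .$$

The operator $D^2$ identifies $N$ with the $S$-invariants of $F(\mathcal B)$. By the Hochschild–Serre spectral sequences, $\mathcal C(\mathcal B)$ has the same cohomology as

$$\cdots\to\bar S\otimes N\to N\xrightarrow{\bar D^2}N\to\bar S^*\otimes N\to \mathrm{Sym}^2\bar S^*\otimes N\to\cdots\tag{3.2}$$

For $u\in\bar S$ write $\bar D_u$ for the corresponding supercharge. On $\mathbb P^1=\mathbb P(\bar S)$ consider the complex

$$\cdots\to N\otimes\mathcal O(i)\xrightarrow{\bar D_u}N\otimes\mathcal O(i+1)\to\cdots,\tag{3.3}$$

where $N\otimes\mathcal O(i)$ has degree $i$. An element of this term containing $a$ operators $\partial$ and $b$ operators $D$ has the weight

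$$\big(1+a+\tfrac{b-i}2,\ \ 2+b+i\big).\tag{3.4}$$

In each weight the complex is bounded. We calculate its hypercohomology on $\mathbb P^1$ in two ways.

In the first way we begin with the cohomology of $\mathbb P^1$. The groups $H^0(\mathcal O(i))=\mathrm{Sym}^i\bar S^*$ give the right half of (3.2). The groups $H^1(\mathcal O(-2-j))=\mathrm{Sym}^j\bar S$ give the left half.

There is one higher differential, acting on the Čech cocycles $n/(u^1u^2)$. The operator $\bar D_u$ sends such a cocycle to $\bar D_{\dot1}n/u^2+\bar D_{\dot2}n/u^1$, which is a Čech coboundary. Applying $\bar D_u$ to either of its terms gives $\pm\bar D_{\dot1}\bar D_{\dot2}n$. Thus the hypercohomology of (3.3) is the cohomology of (3.2).

In the second way we begin with $\bar D_u$. On an affine chart write $u=u_0+xv$, and use $\partial_{\alpha u},\partial_{\alpha v}$ as a basis of translations over $\mathbb C[x]$. On $W=\mathbb C[\partial]\otimes\Lambda[D]$ we have

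$$\bar D_u=\sum_\alpha\partial_{\alpha u}\frac{\partial}{\partial D_\alpha},\qquad\text{and we put}\qquad \sigma=\sum_\alpha D_\alpha\frac{\partial}{\partial(\partial_{\alpha u})}.$$

Extend $\sigma$ to an odd derivation of $\mathcal A^h[x]$. Its brackets with $S\oplus\mathfrak t$ lie in $S[x]$, so it acts on $N[x]$. The anticommutator $\{\bar D_u,\sigma\}$ counts the operators $D_\alpha$ and $\partial_{\alpha u}$. Hence the cohomology is obtained by setting these operators equal to zero.

The remaining derivatives lie in $S\otimes(\bar S/\mathbb Cu)$, which is the fibre of $S\otimes\mathcal O(1)$. This description uses no coordinates on $M$ or on $\mathbb P^1$. So the $i$-th cohomology sheaf of (3.3) is $\bigoplus_r\mathcal L^{(r)}\otimes\mathcal O(r+i)$, and we obtain the exact sequence

$$0\to\bigoplus_r\mathcal L^{(r)}\otimes H^1(\mathcal O(r+g-1))\to\mathcal H^g(\mathcal C(\mathcal B))\to\bigoplus_r\mathcal L^{(r)}\otimes H^0(\mathcal O(r+g))\to0 .\tag{3.5}$$

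The only $SL(\bar S)$-invariants in the cohomology of line bundles on $\mathbb P^1$ are $H^0(\mathcal O)$ and $H^1(\mathcal O(-2))$. They correspond to $i=-r$ and $i=-r-2$ in (3.4), with $a=r$ and $b=0$. We arrive at

**Proposition 2.** *The Lorentz invariant cohomology of $\mathcal C(\mathcal A^h/\mathbb C)$ consists of two copies of $\mathcal L_r$ for every even $r\ge0$. One has degree $-r$ and weight $(1+\frac{3r}2,\,2-r)$. The other has degree $-r-1$ and weight $(2+\frac{3r}2,\,-r)$. These identifications commute with holomorphic maps.*

*The constants.* The complex $\mathcal C(\mathbb C)$ consists of the chains $\Lambda\mathfrak t\otimes\mathrm{Sym}(S\oplus\bar S)$. We have

$$\Lambda^1\mathfrak t\cong\Lambda^3\mathfrak t\cong S\otimes\bar S,\qquad \Lambda^2\mathfrak t=\mathrm{Sym}^2S\oplus\mathrm{Sym}^2\bar S .$$

So there are six Lorentz invariant chains. The boundary operator sends the one of the form $\partial^3D\bar D$ to a non-zero multiple of $\partial^4$. The homology is spanned by the other four:

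$$1,\qquad \gamma=\partial_{\alpha\dot\alpha}\otimes D^\alpha\bar D^{\dot\alpha},\qquad \gamma'=\partial_{\alpha\dot\alpha}\wedge\partial^\alpha{}_{\dot\beta}\otimes\bar D^{\dot\alpha}\bar D^{\dot\beta},\qquad\overline{\gamma'} .\tag{3.6}$$

Their degrees are $-1,-4,-5,-5$, and their weights are $(2,0),\ (4,0),\ (5,-2),\ (5,2)$.

It remains to see how these classes are joined with the sheaves of Proposition 2. In weight $(2,0)$ the only cohomology of $\mathcal C(\mathcal A^h)$ is in degree $-1$. It equals $\mathcal O$, the sheaf of Kähler transformations.

For the other weights we use differential forms. A $j$-form $\omega$ on $M$ defines a $j$-cochain of $\mathfrak s$ with values in $\mathcal A$, by evaluation on the derivatives of the superfield. This correspondence takes $d$ to the Chevalley–Eilenberg differential. So contraction with a cycle gives chain maps $\omega\mapsto\omega\cap\gamma$ and $\omega\mapsto\omega\cap\gamma'$. Both vanish on holomorphic forms of degree at least three, because $\bar Dz=0$. We obtain maps

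$$(\mathcal O\to\Omega^1\to\Omega^2)\longrightarrow\mathcal C(\mathcal A^h)\tag{3.7}$$

into the weights $(4,0)$ and $(5,-2)$. They send $1$ to $\gamma$ and $\gamma'$. By Proposition 2 and (3.6), they are quasi-isomorphisms onto the Lorentz invariant parts if they are bijective on $\Omega^2/d\Omega^1$. We check this in (3.2).

In weight $(4,0)$, the invariant elements of $\bar S\otimes N$ are, after integration by parts,

$$t_{ij}(z)\,\partial_{\alpha\dot\alpha}z^i\,D^\alpha z^j\otimes\bar D^{\dot\alpha},$$

where the tensor $t$ is taken modulo $d\Omega^1$. The boundary is proportional to $t_{ij}\,\partial z^i\cdot\partial z^j$. It is a total derivative only if $t$ is antisymmetric. There are no boundaries to divide by, because the next term has $a=0$ and contains no invariants. So the homology is $\Omega^2/d\Omega^1$, and $\omega\cap\gamma$ gives $t$ proportional to $\omega$.

In weight $(5,-2)$, the invariant elements of $\mathrm{Sym}^2\bar S\otimes N$ are

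$$\omega_{ij}(z)\,\partial_{\alpha\dot\alpha}z^i\,\partial^\alpha{}_{\dot\beta}z^j\otimes\bar D^{\dot\alpha}\bar D^{\dot\beta},\qquad\omega\in\Omega^2/d\Omega^1 .$$

All of them are cycles, and they are proportional to $\omega\cap\gamma'$. The next term has $a=1$ and three factors $\bar D$, so it contains no invariants.

The complex $\mathcal C(\mathcal A^{ph})$ is the sum of $\mathcal C(\mathcal A^h)$ and its conjugate, which intersect in $\mathcal C(\mathbb C)$. Conjugation reverses the charge. The weights in Proposition 2 are distinct, and they meet the conjugate weights only at $(2,0)$ and $(4,0)$. Put

$$\mathcal S=(\mathcal O+\bar{\mathcal O}\to\Omega^1\oplus\bar\Omega^1\to\Omega^2\oplus\bar\Omega^2)\quad\text{in degrees }0,1,2.\tag{3.8}$$

Together with Proposition 1, these considerations give

**Proposition 3.** *The complex $\mathcal C$ is naturally quasi-isomorphic to the direct sum of the following complexes and of the conjugates of those of non-zero charge:*

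| Weight | Complex |
|---|---|
| $(1,2)$ | $\mathcal O/\mathbb C$ |
| $(2,0)$ | $(\mathcal O+\bar{\mathcal O})[1]$ |
| $(4,0)$ | $\mathcal S[4]$ |
| $(1+\frac{3r}2,\ 2-r),\quad r=4,6,\dots$ | $E_r[r]$ |
| $(2+\frac{3r}2,\ -r),\quad r=2,4,\dots$ | $E_r[r+1]$ |

## IV The calculation of the hierarchy

Without gauge fields, (2.5) and Proposition 3 already solve the problem. We now include them.

Let $G$ be a compact Lie group whose complexification $G_{\mathbb C}$ acts holomorphically on $M$. The vector multiplet is an unconstrained superfield $e^V$ with values in $P=G_{\mathbb C}/G\cong\mathbb R^{\dim G}$. A gauge transformation is a chiral superfield with values in $G_{\mathbb C}$. The manifolds

$$X_q=G_{\mathbb C}^{\,q}\times M\times P$$

form the nerve of the action. Each of them is of the type considered in Section II, and the face maps act on $\mathcal A$, $\mathcal A^h$ and $\mathcal C$.

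Now $\mathcal V$ consists of the weakly supersymmetric sections on $X_0$ whose two pull-backs to $X_1$ coincide. These are the Lagrangians that are gauge invariant up to total derivatives. In the definition of $\mathcal V_D$ we require $K$ itself to be gauge invariant.

The first formula in (2.5) remains true on $X_\bullet$, and so does the second, provided the complex $\Gamma(X_\bullet,\mathcal A)$ is exact in positive degrees. To prove this exactness, let $\Sigma$ be the set of jets in the Wess–Zumino and Fock–Schwinger gauge. It is defined by the vanishing of all $\partial^IV$, $\partial^IDV$, $\partial^ID^2V$, of their conjugates, and of the totally symmetrized derivatives $\partial_{(\mu_1}\cdots\partial_{\mu_j}A_{\mu)}$, $j\ge 0$.

An element of $G_{\mathbb C}$, unique modulo $G$, sets $V=0$. After that, the jets of positive dimension of the gauge parameter shift the remaining listed coordinates bijectively, up to terms containing only jets of lower dimension. By induction on the dimension they are determined uniquely and polynomially. Thus the jets of gauge transformations carrying a given jet into $\Sigma$ form one $G$-orbit.

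A $q$-cochain is a function of a chain of $q$ gauge transformations. Append to a chain a transformation into $\Sigma$ and average over $G$. This is a contracting homotopy.

Since Proposition 3 is natural, it applies on $X_\bullet$. We summarize the result.

**Theorem 1.** *For every complex manifold $M$ and every $g\ge0$, the space $\mathcal W^g$ is the direct sum of the spaces in the following table and of the conjugates of those of non-zero charge.*

| Weight | $\mathcal W^g$ | $\mathcal W=\mathcal V/\mathcal V_D$ |
|---|---|---|
| $(1,2)$ | $H^g(M,\mathcal O/\mathbb C)$ | closed holomorphic $1$-forms |
| $(2,0)$ | $H^{g+1}(M,\mathcal O+\bar{\mathcal O})$ | $H^{1,1}_{BC}(M)$ |
| $(4,0)$ | $\mathbb H^{g+4}(M,\mathcal S)$ | $H^{2,2}_A(M)$ |
| $(1+\frac{3r}2,\ 2-r),\quad r=4,6,\dots$ | $\mathbb H^{g+r}(M,E_r)$ | $\mathbb H^{r}(M,E_r)$ |
| $(2+\frac{3r}2,\ -r),\quad r=2,4,\dots$ | $\mathbb H^{g+r+1}(M,E_r)$ | $\mathbb H^{r+1}(M,E_r)$ |

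*In particular, the possible anomalies of dimension four form the group $H^{3,3}_{BC}(M)$. For a gauge group $G$ the middle column remains valid, with $M$ replaced by the simplicial complex manifold $G_{\mathbb C}^{\,\bullet}\times M$.*

The Bott–Chern and Aeppli groups are identified in Appendix 2. From now on we omit the gauge fields, except in Example 4.

Since $E_r$ consists of vector bundles in non-positive degrees, the two series in the table vanish for $r>m$. If $M$ is compact, $\mathcal W$ is therefore finite-dimensional.

Suppose that a compact group of internal symmetries acts holomorphically on $M$. By averaging, an invariant $D$-term has an invariant $K$. So the invariant elements of $\mathcal V$, modulo $D$-terms with invariant $K$, embed in $\mathcal W$. If $M$ is compact, $\mathcal V_D$ has finite codimension and hence is closed in each weight. Averaging then shows that every invariant class has an invariant representative.

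*Lagrangians modulo the equations of motion.* Let $M$ be Kähler, with local potentials $K$. A deformation of its sigma model may also deform the supersymmetry transformations, which need then close only on shell. Deformations related by field redefinitions should be identified. These conditions are encoded by antifields [14].

Add an odd chiral covector $\zeta_i$, of degree $-1$ and weight $(1,-2)$, and its conjugate. Define the Koszul differential, commuting with $\mathfrak s$, by

$$s\zeta_i=\bar D^2\frac{\partial K}{\partial z^i}\tag{4.1}$$

and the conjugate formula. Then (2.4) becomes a double complex. Let $\mathcal W_{on}$ be the zeroth hypercohomology of its Lorentz invariant part.

The parts of $\mathcal F$ of positive degree in the antifields are direct summands of fine sheaves, by Euler's formula in the antifields. So the cochains of degree at most zero can be taken globally defined. As in (2.5), $\mathcal W_{on}$ is the space of first-order deformations modulo field redefinitions and $D$-terms.

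Filter the double complex by the number $p$ of antifields. In each weight the complex is bounded below and the filtration is finite in each degree.

The proofs of Propositions 1 and 2 apply to the quotients of this filtration. The jets of $\zeta$ are added to $\mathcal P$, and those of $\bar\zeta$ to $\mathcal R'$. Let $\mathcal L_{r,p}$ be defined like $\mathcal L_r$, using holomorphic Lagrangians in $z,\zeta$ of degree $p$ in $\zeta$. For $p\ge1$ the cohomology consists of two copies of each $\mathcal L_{r,p}$ and their conjugates. Compared with Proposition 2, their degrees are shifted by $-p$ and their weights by $(p,-2p)$.

The only new coincidence of weights is between the second copy of $\mathcal L_{r,p}$ and the first copy of $\mathcal L_{r,p+1}$. For $r=p=0$ the conjugate sheaves have this weight too. So at most two steps of the filtration contribute to each weight, and we arrive at

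**Theorem 2.** *a) The map $\mathcal W\to\mathcal W_{on}$ is an isomorphism in the weights $(1+\frac{3r}2,\,2-r)$, $r=0,2,4,\dots$ In particular this holds in weight $(4,0)$.*

*b) In the weight $(2+\frac{3r}2+p,\,-r-2p)$, with $r$ even and $p\ge0$, there is an exact sequence*

$$H^{r+p}(M,\mathcal L_{r,p+1})\to K^0_{r,p}\to\mathcal W_{on}\to H^{r+p+1}(M,\mathcal L_{r,p+1})\to K^1_{r,p}.\tag{4.2}$$

*Here $K^g_{r,p}=H^{g+r+p+1}(M,\mathcal L_{r,p})$ for $p\ge1$, and $K^g_{r,0}$ is the part of $\mathcal W^g$ of this weight. For $r=p=0$ one has to add to $\mathcal L_{0,1}$ its conjugate.*

*c) Outside these weights and their conjugates, $\mathcal W_{on}$ vanishes.*

Since $\mathcal L_{0,p}=\Lambda^pTM$ for $p\ge1$, the case $r=0$ contains the groups $H^p(M,\Lambda^pTM)$ which describe the multi-fermion $F$-terms of [7].

## V Examples

*Example 1. Wess–Zumino terms.*

We make the floor of weight $(4,0)$ explicit. Let $\Omega$ be a $(2,2)$-form with $\partial\bar\partial\Omega=0$. Locally $\Omega=\bar\partial\beta'+\partial\beta''$, where $\beta'$ has type $(2,1)$ and $\beta''$ has type $(1,2)$. Put

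$$L_\Omega=D^2\bar D^2\big((\beta'+\beta'')\cap\gamma\big),\qquad \beta'\cap\gamma\ \propto\ \beta'_{ij\bar k}\,\partial_{\alpha\dot\alpha}z^i\,D^\alpha z^j\,\bar D^{\dot\alpha}\bar z^k .\tag{5.1}$$

This local expression, and the form of its bosonic part, are due to Nemeschansky and Rohm [6].

Contraction with $\gamma$ kills the types $(3,0)$ and $(0,3)$. So it is a chain map on the first four terms of the complex (A2.1), and it extends (3.7). By the local exactness of (A2.1), $L_\Omega$ is a global section of $\mathcal F$ which depends only on $\Omega$. By Proposition 3, the map $\Omega\mapsto L_\Omega$ induces the isomorphism of $H^{2,2}_A(M)$ with the part of $\mathcal W$ of weight $(4,0)$.

Given any $L\in\mathcal V$, set the fermions and the auxiliary fields equal to zero and take the part with four derivatives. Its parity-odd part is the pull-back of a local $4$-form $\lambda$, determined up to a closed form. The *Wess–Zumino class* of $L$ is

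$$w(L)=[d\lambda]\in H^5(M,\mathbb C).$$

It depends only on the component of $L$ of weight $(4,0)$. It vanishes on $D$-terms, because for them $\lambda$ is globally defined.

We calculate $w(L_\Omega)$. Apply $\bar D^2$ to $\beta'\cap\gamma$. The terms that retain the factor $D^\alpha z^j$ do not contribute, since after applying $D^2$ they still contain a fermion or an auxiliary field. The other terms contain $\partial_{\alpha\dot\alpha}z^{[i}\partial^\alpha{}_{\dot\beta}z^{j]}$, which is symmetric in the dotted indices. They add up to a non-zero multiple of $\bar\partial\beta'(\partial z,\partial z,\bar D\bar z,\bar D\bar z)$. Applying $D^2$ gives a non-zero multiple of

$$\bar\partial\beta'\big(\partial_{\alpha\dot\alpha}z,\ \partial^\alpha{}_{\dot\beta}z,\ \partial_\beta{}^{\dot\alpha}\bar z,\ \partial^{\beta\dot\beta}\bar z\big).$$

This is the contraction of the anti-self-dual parts of $dz\wedge dz$ and $d\bar z\wedge d\bar z$. The form $\beta''$ gives the self-dual parts.

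Write $\mathrm{Sk}(\chi)=\chi(\partial_\mu z,\partial_\nu z,\partial^\mu\bar z,\partial^\nu\bar z)$, and write $\epsilon(\chi)$ for the pull-back of a $4$-form $\chi$. The bosonic part of $L_\Omega$ is

$$a'(\mathrm{Sk}+\kappa\epsilon)(\bar\partial\beta')+a''(\mathrm{Sk}-\kappa\epsilon)(\partial\beta''),$$

with universal non-zero constants $a',a'',\kappa$.

To compare $a'$ and $a''$, take $\beta'+\beta''=d\eta$ on $\mathbb C^2$, where $\eta$ has type $(1,1)$ and $\bar\partial\partial\eta$ is a non-zero constant form. Then $\Omega=0$, so the Lagrangian is a total derivative. But $\mathrm{Sk}(\bar\partial\partial\eta)$ is not, since it is not a linear combination of Jacobian minors. Hence $a'=a''$, and

$$L_\Omega\big|_{\rm bos}=a'\,\mathrm{Sk}(\Omega)+a'\kappa\,\epsilon(\bar\partial\beta'-\partial\beta''),\qquad w(L_\Omega)=a'\kappa\,[\partial\Omega-\bar\partial\Omega].\tag{5.2}$$

Let $F^3\subset H^5(M,\mathbb C)$ consist of the classes of closed forms of holomorphic degree at least three. The forms $\partial\Omega$ and $-\bar\partial\Omega$ are closed and cohomologous. So $w(L_\Omega)\in F^3\cap\bar F^3$.

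Conversely, suppose a class has a representative $A$ of holomorphic degree at least three and a representative $B$ of antiholomorphic degree at least three. Write $A-B=d\chi$ and put $\Omega=\chi^{2,2}$. Comparing types gives

$$\partial\Omega=A-d(\chi^{4,0}+\chi^{3,1}).$$

So $\partial\bar\partial\Omega=0$ and $[\partial\Omega]=[A]$. We have proved the following.

**Corollary.** *A class in $H^5(M,\mathbb C)$ is the Wess–Zumino class of a weakly supersymmetric Lagrangian of chiral superfields if and only if it belongs to $F^3\cap\bar F^3$.*

On a compact Kähler manifold this intersection is zero, by the Hodge decomposition. Deforming the supersymmetry transformations does not help at first order. This follows from Theorem 2a), because a field redefinition changes the Lagrangian by a globally defined term.

On a Stein manifold every class has a holomorphic and an antiholomorphic representative, so every class occurs. For $M=SL(n,\mathbb C)$, averaging $\Omega$ gives a term invariant under $SU(n)\times SU(n)$.

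By Cartan's Theorem B, the two series in Theorem 1 vanish on a Stein manifold. The sequences (A2.2) then give

$$\mathcal W\cong\{\text{superpotentials and their conjugates}\}\oplus H^2(M,\mathbb C)\oplus H^5(M,\mathbb C).\tag{5.3}$$

For $M=\mathbb C^m$ only the superpotentials remain, in agreement with [9].

*Example 2. Complex tori.*

Let $M=\mathbb C^m/\Gamma$, and let $V_r\subset E_r$ be the subcomplex of sections invariant under translations of $M$. The bundles in $E_r$ are trivial, so their Dolbeault cohomology is given by constant forms. Hence $\mathbb H^q(M,E_r)$ contains $\Lambda^q\bar{\mathbb C}^{m*}\otimes H^0(V_r)$.

Let $J$ be the Jacobian of $z^1,z^2$ with respect to the two coordinates on $\mathbb C^2$. For $r\ge4$ the Lagrangian $J^{r/2}$ has a non-zero Euler–Lagrange expression, so $H^0(V_r)\ne0$. Also $H^0(V_2)=\Lambda^2\mathbb C^{m*}$. Therefore the floors in (1.2) with index $r$ are non-empty as soon as $m\ge r+1$.

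*Example 3. Grassmannians.*

Let $M$ be the Grassmannian of $k$-planes in $\mathbb C^{k+l}$, with $k,l\ge3$. We calculate cohomology invariant under $SU(k+l)$.

The bundle $\Omega^1$ is a tensor product $A\otimes B$ of bundles of ranks $k$ and $l$. Let $S_\nu$ denote the Schur functor of a partition $\nu$. The invariant $(0,q)$-forms with values in $S_\nu\Omega^1$ are the isotropy-equivariant maps $\Lambda^q\Omega^1\to S_\nu\Omega^1$. By the action of the centre of the isotropy group they exist only for $q=|\nu|$, so they coincide with the invariant cohomology.

By the Cauchy formula their number is $\sum_\mu g(\nu,\mu,\mu')$, where $\mu'$ is the transposed partition and $g$ denotes the Kronecker coefficient. This number equals:

- $1$ for $\nu=(3)$ and for $\nu=(2,1)$, from $\mu=(2,1)$;
- $3$ for $\nu=(2,2)$, from $\mu=(3,1),\ (2,2),\ (2,1,1)$.

Filter $E_4$ by the number of differentiated factors. A quotient with $j$ factors, lying in degree $-i$, contributes only to the total degree $j-i$.

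The total degree four comes from the terms $(\partial z)^4$. They form the bundle $S_{(2,2)}\Omega^1$ and give three classes. The total degree three comes only from the terms $\partial^2z\,\partial z\,\partial z$ in degree $0$. They form the bundle $\Omega^1\otimes\mathrm{Sym}^2\Omega^1$ and give two classes. There is nothing in degree five. Hence

$$\mathbb H^4(M,E_4)^{SU(k+l)}\ne0 .\tag{5.4}$$

So the Grassmannian sigma model has an $SU(k+l)$-invariant supersymmetric interaction of dimension seven which is not a $D$-term. By Theorem 2a), no field redefinition turns it into one.

*Example 4. Pure gauge theory.*

This example is a check against known results. Let $M$ be a point. Bott's calculation [16], applied to holomorphic cochains, shows that $H^q(G_{\mathbb C}^{\,\bullet},\Omega^p)$ is the space $I^p$ of invariant polynomials of degree $p$ when $q=p$, and vanishes otherwise.

The sequences (A2.2) now give $I^1$ in weight $(2,0)$, $I^2$ in weight $(4,0)$, and $I^3$ for the anomalies of dimension four. These are the Fayet–Iliopoulos terms, the Yang–Mills terms and the chiral anomalies.

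## VI Discussions

In [1] the hierarchy is finite, because the horizontal complex of mechanics has length one. The chain complex of a superalgebra is infinite. Its mixed part is acyclic, but its holomorphic part is not, and every surviving homology sheaf produces a floor.

Some questions remain. We have not calculated the first and last maps in (4.2), which depend on the Kähler metric. So in the weights of Theorem 2b) the classification modulo equations of motion is given only as an exact sequence. We expect these maps to be contraction with the Kähler class.

We have found the space of possible anomalies, but not the class produced by a given quantum theory. The sigma model anomaly of Moore and Nelson [15] is the class $\mathrm{ch}_3(TM)$, which has a natural lift to $H^{3,3}_{BC}(M)$. Theorem 1 suggests that this lift is the supersymmetric anomaly.

Other multiplets, such as the complex linear ones used for Wess–Zumino terms in [18], are not covered. Neither are extended supersymmetry and supergravity. The complex (2.4) is defined for any rigid supersymmetry that closes off shell. Our calculation suggests that it is always governed by the cohomologies of individual supercharges.

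## Appendix 1. Modules over Grassmann algebras

Over a finite-dimensional Grassmann algebra $\Lambda$, the free, projective and injective modules coincide.

For a subalgebra $\mathfrak h$ of a Lie superalgebra $\mathfrak g$ and a $\mathfrak g$-module $Y$, the tensor identity states that

$$Y\otimes\big(U\mathfrak g\otimes_{U\mathfrak h}\mathbb C\big)\cong U\mathfrak g\otimes_{U\mathfrak h}Y .$$

For $\mathfrak h=0$ it shows that a tensor product with a free module is free. Positive symmetric powers of a free $\Lambda$-module are free too, being direct summands of tensor powers.

Let $Y=\bigoplus_{p,q\ge0}Y^{p,q}$ be a double complex with exact rows and columns. We show that it is free over $\Lambda[d_1,d_2]$.

Let $Z^p$ be the kernel of $d_1$ in $Y^{p,\bullet}$. Then $Z^0=0$, and the sequences

$$0\to Z^p\to Y^{p,\bullet}\to Z^{p+1}\to0$$

are exact. By induction every $Z^p$ is exact for $d_2$. Hence $\ker d_1\cap\ker d_2=\mathrm{im}\,d_1d_2$.

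A complement of $\ker d_1d_2$ generates a free submodule which contains $\mathrm{im}\,d_1d_2$. This submodule is injective, so it splits off. The complementary module has no non-zero vector annihilated by both differentials. Therefore it is zero.

## Appendix 2. Bott–Chern and Aeppli cohomologies

These groups are defined on smooth forms of type $(p,q)$ by

$$H^{p,q}_{BC}=\frac{\ker d}{\mathrm{im}\,\partial\bar\partial},\qquad H^{p,q}_A=\frac{\ker\partial\bar\partial}{\mathrm{im}\,\partial+\mathrm{im}\,\bar\partial}.$$

Let $\mathcal E$ denote the sheaves of smooth forms, and consider the complex

$$\mathcal E^0\to\mathcal E^1\to\mathcal E^2\to\mathcal E^{2,1}\oplus\mathcal E^{1,2}\to\mathcal E^{2,2}\xrightarrow{\partial\bar\partial}\mathcal E^{3,3}\to\mathcal E^{4,3}\oplus\mathcal E^{3,4}\to\cdots\tag{A2.1}$$

The unmarked arrows are $d$ followed by projection. We use the following result [13]: on any complex manifold, the inclusion of the complex $\mathcal S$ of (3.8) into (A2.1) is a quasi-isomorphism. In particular (A2.1) is exact in degrees at least three, and

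$$\mathbb H^4(M,\mathcal S)=H^{2,2}_A(M),\qquad \mathbb H^5(M,\mathcal S)=H^{3,3}_{BC}(M).$$

The local $\partial\bar\partial$-lemma gives in the same way $H^1(M,\mathcal O+\bar{\mathcal O})=H^{1,1}_{BC}(M)$.

In the examples we also use the exact sequences

$$0\to\mathbb C\to\mathcal O\oplus\bar{\mathcal O}\to\mathcal O+\bar{\mathcal O}\to0,\qquad 0\to\mathbb C\to\Omega^{\le2}\oplus\bar\Omega^{\le2}\to\mathcal S\to0 .\tag{A2.2}$$
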